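\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathrm{data}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}

\title[Double phase problems with values in manifolds]{Gradient higher integrability and partial regularity for double phase problems with values in manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the compact target manifolds for which minimizers of double phase integrals have a higher integrable gradient, or are regular almost everywhere, in all dimensions. The homotopy groups $\pi_j$ of the target have to be finite for $j\le p-1$ and trivial for $p-1<j\le q-1$. For every other target there are minimizers whose singular set has almost full measure. The main tool is a constrained version of the intrinsic double phase Sobolev--Poincar\'e inequality.
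\end{abstract}

\maketitle

\section{Introduction}

Let $\cN$ be a compact connected smooth submanifold of $\R^L$ without boundary and let $\Omega$ be an open subset of $\R^n$, $n\ge2$. We consider maps $u:\Omega\to\cN$ that minimize, or quasiminimize, the integral
\begin{equation}\label{J}
\int_\Omega H(x,|Du|)\,\dd x=\int_\Omega\bigl(|Du|^p+a(x)|Du|^q\bigr)\,\dd x,
\end{equation}
where $a\ge0$ is $\alpha$-H\"older continuous and
\begin{equation}\label{pq}
1<p<q\le p+\alpha,\qquad 0<\alpha\le1.
\end{equation}
This is the natural dimension free range for bounded minimizers. For the unconstrained theory, see \cite{BCM,CM1,CM2}, and for counterexamples beyond \eqref{pq}, see \cite{BDS,ELM,FMM}.

When $a\equiv0$, minimizers are regular outside a closed set of measure zero for every target. This is the theory of Schoen and Uhlenbeck \cite{SU1}, Hardt and Lin \cite{HL} and Luckhaus \cite{L}. For \eqref{J}, De Filippis and Mingione \cite{DM} proved higher integrability and partial regularity, also for more general integrands, when $\cN=\mathbb S^{L-1}$, $q<L$ and $q<p+\alpha$. F.~De Filippis, Nastasi and Pacchiano Camacho \cite{DNP} treat obstacle problems with $\lfloor q\rfloor$-connected targets and indicate $(\lfloor q\rfloor-1)$-connectedness as the assumption that is really needed there. For related approximation problems, see \cite{ADP}. High connectivity makes the singular projection of Hardt, Kinderlehrer and Lin \cite{HKL,HL} available. These works leave open what happens for a general target, and in particular whether the theorem of Schoen, Uhlenbeck, Hardt, Lin and Luckhaus extends to \eqref{J}.

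We show that it does not, and we identify the exact obstruction. Consider the condition
\begin{equation}\label{top}
\pi_j(\cN)\text{ is finite for }1\le j\le p-1
\quad\text{and}\quad
\pi_j(\cN)\text{ is trivial for }p-1<j\le q-1 .
\end{equation}
If \eqref{top} holds, then quasiminimizers have a higher integrable gradient, see Theorem \ref{HI}, and minimizers are of class $C^{1,\beta}$ outside a closed set which is empty or has dimension less than $n-p$, see Theorem \ref{PR}. The endpoint $q=p+\alpha$ is included. If \eqref{top} fails, then in all sufficiently high dimensions there is a minimizer which is neither continuous nor in a better Sobolev space than $W^{1,p}$ near any point of a set of almost full measure, see Theorem \ref{CE}. Thus \eqref{top} is necessary and sufficient for regularity in all dimensions, see Theorem \ref{main}.

For $\mathbb S^{L-1}$, condition \eqref{top} reads $q<L$, so that this restriction in \cite{DM} cannot be removed. In general \eqref{top} is weaker than $(\lfloor q\rfloor-1)$-connectedness. For example, minimizers with values in the projective plane are regular almost everywhere if $q<2$ or $2\le p<q<3$. If $p<2\le q$, they may be singular on a set of positive measure already for $n=3$, with a smooth coefficient, however small $q-p$ is.

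In a fixed dimension we also prove partial regularity for all targets, provided that
\begin{equation}\label{dim}
p\ge n-1,\qquad\text{or}\qquad
\lfloor q\rfloor=m\ \text{ and }\ (q-p)(n-1-m)<(1+\alpha)(p-m),
\end{equation}
where $m=\lfloor p\rfloor$. This gives a complete answer for $n\le3$, see Corollary \ref{three}. For a fixed $n\ge4$ and a target violating \eqref{top}, we do not determine the exact range of exponents, see Remark \ref{order}.

Our starting point is the intrinsic Sobolev--Poincar\'e inequality of Kinnunen, Nastasi and Pacchiano Camacho \cite[Section 3]{KNP}, whose separation of phases goes back to \cite{CM1,CM2}. There the coefficient is frozen at its infimum on a ball, its oscillation is absorbed by the $p$-term, and the frozen energy is estimated through a Poincar\'e inequality with an exponent $s<p$. We apply this scheme on each simplex of a Whitney triangulation in order to construct a competitor with values in $\cN$. Generic skeleta and homogeneous extensions are classical tools, see \cite{HaL,L,W}. The use of finite homotopy groups to obtain uniformly Lipschitz fillings is taken from the work of Van Schaftingen \cite{VS} on traces. The role of infinite homotopy groups is analogous to the obstruction found by Bethuel \cite{B} for the same problem. As in Giaquinta's example \cite{G2}, the singularities in Section \ref{sec:nec} are forced to propagate along lines.

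\section{Preliminaries}

We assume \eqref{pq} throughout and denote the H\"older seminorm of $a$ by $[a]_\alpha$. Unless further parameters are indicated, constants depend only on
\[
\data=(n,p,q,\alpha,\cN,\text{an upper bound for }[a]_\alpha).
\]
In particular, they do not depend on $\sup a$. The mean value of $u$ over a ball $B$ is $u_B$. The nearest point projection $\Pi$ onto $\cN$ is smooth in a fixed closed tubular neighbourhood of $\cN$, where its differential has operator norm at most $1+C\dist(\cdot,\cN)$. We let $m=\lfloor p\rfloor$ and fix
\[
\max\{1,m-1\}<s<p,\qquad \theta=\frac sp<1 .
\]

\begin{definition}
A map $u\in W^{1,1}_{\loc}(\Omega,\cN)$ with $H(\cdot,|Du|)\in L^1_{\loc}(\Omega)$ is a $K$-quasiminimizer, $K\ge1$, if
\[
\int_UH(x,|Du|)\,\dd x\le K\int_UH(x,|Dv|)\,\dd x
\]
whenever $U\Subset\Omega$ is open and $v\in W^{1,1}(U,\cN)$ satisfies $v-u\in W^{1,1}_0(U,\R^L)$. If $K=1$, we call $u$ a minimizer.
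\end{definition}

The problem can be rescaled. If $B_r(x_0)\Subset\Omega$ and $r\le1$, then $u(x_0+rx)$ is a $K$-quasiminimizer for the integrand
\begin{equation}\label{scale}
r^pH(x_0+rx,t/r)=t^p+r^{p-q}a(x_0+rx)t^q ,
\end{equation}
and by \eqref{pq} the seminorm of the new coefficient is at most $[a]_\alpha$.

For a ball $B$ we define the frozen integrand $H_B(t)=t^p+(\inf_Ba)t^q$. The following lemma isolates the two steps of the argument in \cite[Section 3]{KNP} in the form that we need.

\begin{lemma}\label{phase}
Let $B\subset\Omega$ be a ball of radius $r\le1$. Then
\begin{equation}\label{ph1}
H(x,t)\le\bigl(1+2[a]_\alpha r^\alpha t^{q-p}\bigr)H_B(t),\qquad x\in B,\ t\ge0 .
\end{equation}
In particular, $H(x,t)\le C(\data,A)H_B(t)$ if $t\le A/r$. Moreover, for every measurable $g\ge0$,
\begin{equation}\label{ph2}
H_B\biggl(\Bigl(\fint_Bg^s\,\dd x\Bigr)^{1/s}\biggr)\le2\Bigl(\fint_BH(x,g)^\theta\,\dd x\Bigr)^{1/\theta}.
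\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from $a(x)\le\inf_Ba+2[a]_\alpha r^\alpha$ and $q-p\le\alpha$. Since $s=p\theta<q\theta$, H\"older's inequality shows that each of the two terms on the left-hand side of \eqref{ph2} is at most $(\fint_BH(x,g)^\theta\,\dd x)^{1/\theta}$.
\end{proof}

Finiteness of homotopy groups enters through the next lemma, compare with \cite{VS}.

\begin{lemma}\label{fill}
Let $D$ be the closed unit ball of $\R^j$, $j\ge1$. For every $A$ there is $A'=A'(A,j,\cN)$ with the following property. If $g:D\to\cN$ is continuous and $A$-Lipschitz on $\partial D$, then there is an $A'$-Lipschitz map $g':D\to\cN$ with $g'=g$ on $\partial D$. If $\pi_j(\cN)$ is finite, then $g'$ can be taken homotopic to $g$ relative to $\partial D$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the set of $A$-Lipschitz maps $\partial D\to\cN$ that extend continuously to $D$ has a finite net $\phi_1,\dots,\phi_k$ in the uniform norm, with mesh smaller than the radius of the tubular neighbourhood. The homotopy classes, relative to $\partial D$, of extensions of $\phi_i$ are in bijection with $\pi_j(\cN)$, and each of them contains a Lipschitz map. Fix one Lipschitz extension of each $\phi_i$, and one in each class if $\pi_j(\cN)$ is finite. This is a finite list.

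Given $g$, choose $\phi_i$ close to $g|_{\partial D}$. Attaching the Lipschitz homotopy $\Pi((1-t)\phi_i+tg)$ as a collar turns extensions of $\phi_i$ into extensions of $g|_{\partial D}$, and it induces a bijection between the relative homotopy classes. We obtain $g'$ by attaching this collar to the appropriate map in the list.
\end{proof}

We shall use the Giaquinta--Modica form of Gehring's lemma, see \cite[Chapter V, Proposition 1.1]{G1}. It is stated there for cubes, and the version for balls follows by a covering argument.

\begin{lemma}\label{Gehring}
There is $\vartheta=\vartheta(n,\theta)>0$ with the following property. Let $0\le f\in L^1_{\loc}(\Omega)$ satisfy
\[
\fint_{B_{r/2}}f\,\dd x\le\vartheta\fint_{B_r}f\,\dd x+C_0\Bigl(\fint_{B_r}f^\theta\,\dd x\Bigr)^{1/\theta}
\]
for all $B_r\Subset\Omega$ with $r\le1$. Then there are $\varepsilon>0$ and $C$, depending only on $n,\theta,C_0$, such that $(\fint_{B_{r/2}}f^{1+\varepsilon}\,\dd x)^{1/(1+\varepsilon)}\le C\fint_{B_r}f\,\dd x$ for the same balls.
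\end{lemma}

Finally we recall the theory of the frozen unconstrained problem. Let $\varphi(t)=t^p+a_0t^q$ with $a_0\ge0$, and let
\[
V(\xi)=\bigl(\varphi'(|\xi|)/|\xi|\bigr)^{1/2}\xi,\qquad V_p(\xi)=|\xi|^{(p-2)/2}\xi,\qquad\xi\in\R^{L\times n}.
\]
We have $|V(\xi)|^2\approx\varphi(|\xi|)$ and $|V_p(\xi)-V_p(\xi')|\le C|V(\xi)-V(\xi')|$, see \cite{DE}. The first inequality below follows from the convexity estimates in \cite{DE} and the Euler--Lagrange equation. The other two are proved in \cite{DSV}. The constants are independent of $a_0$, because $(p-1)\varphi'\le t\varphi''\le(q-1)\varphi'$ and $t|\varphi'''|\le C(p,q)\varphi''$.

\begin{theorem}\label{frozen}
Let $h$ minimize $\int_{B_R}\varphi(|Dh|)\,\dd x$ among $\R^L$-valued maps with the same boundary values as a map $u$ of finite $\varphi$-energy. There are $C$ and $\gamma\in(0,1)$, depending only on $n,L,p,q$, such that
\[
\int_{B_R}|V(Du)-V(Dh)|^2\,\dd x\le C\int_{B_R}\bigl(\varphi(|Du|)-\varphi(|Dh|)\bigr)\,\dd x,
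\qquad
\sup_{B_{R/2}}\varphi(|Dh|)\le C\fint_{B_R}\varphi(|Dh|)\,\dd x,
\]
and, for $0<\tau\le R/2$,
\[
\fint_{B_\tau}|V(Dh)-(V(Dh))_{B_\tau}|^2\,\dd x\le C\Bigl(\frac\tau R\Bigr)^{2\gamma}\fint_{B_R}\varphi(|Dh|)\,\dd x .
\]
\end{theorem}

\section{Constrained double phase Sobolev--Poincar\'e inequalities}\label{sec:SP}

In this section $B_1\subset\Omega$ and $u\in W^{1,1}(B_1,\cN)$ is any map with
\[
E=\int_{B_1}H(x,|Du|)\,\dd x<\infty .
\]
Define $\Lambda\ge0$ by $H_{B_1}(\Lambda)=E/|B_1|$. By Jensen's inequality, $\fint_{B_1}|Du|^p\,\dd x\le\Lambda^p$. The weak type estimate for the maximal function in the radial variable gives a radius $\rho\in(\frac12,1)$ such that
\begin{equation}\label{collar}
\int_{B_\rho\setminus B_{\rho-t}}H(x,|Du|)\,\dd x\le CtE
\quad\text{and}\quad
\int_{B_\rho\setminus B_{\rho-t}}|Du|^p\,\dd x\le Ct\Lambda^p,\qquad0<t<\rho .
\end{equation}
Let $0<\lambda\le\frac1{100}$ and set
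\[
U=B_\rho,\qquad U'=B_{\rho-10\lambda},\qquad
\delta(x)=\min\Bigl\{\frac{\rho-|x|}{10},\lambda\Bigr\},\qquad u_\lambda(x)=u_{B_\lambda(x)} .
\]
A map $v\in W^{1,p}(U,\cN)$ is called admissible if $v-u\in W^{1,p}_0(U,\R^L)$. For this it suffices that $(v-u)/\delta\in L^p(U,\R^L)$.

If $0<\varrho\le\delta$ is a Lipschitz function on $U$, then $w(x)=u_{B_{\varrho(x)}(x)}$ is locally Lipschitz. Differentiating, and using the boundedness of $u$ and the Poincar\'e inequality, we obtain
\begin{equation}\label{w}
|Dw|\le C\min\{g,1/\varrho\},\qquad\dist(w,\cN)\le C\varrho g,\qquad\text{where } g(x)=\fint_{B_{\varrho(x)}(x)}|Du|\,\dd y .
\end{equation}
Here $C$ also depends on the Lipschitz constant of $\varrho$.

We fix a Whitney triangulation $\cT$ of $U$. This is a locally finite triangulation by closed $n$-simplices $T$, which belong to finitely many similarity classes depending only on $n$, such that $\delta/C\le\diam T\le\delta$ on $T$. To obtain it, take the maximal closed dyadic cubes $Q\subset U$ with $\diam Q\le\min_Q\delta$. Touching cubes differ in size by a factor of at most two. Then triangulate, by induction on the dimension, each face which is not subdivided by faces of smaller cubes as the cone from its centre over its boundary. We write $\cT^j$ for the union of the faces of dimension at most $j$.

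For each $T$ fix $x_T\in T$ and let $\delta_T=\delta(x_T)$ and $B_T=B_{5\delta_T}(x_T)$. Then $B_T\subset U$ and $\delta_T/2\le\delta\le2\delta_T$ on $B_T$, so that the balls $B_T$ have bounded overlap. We call $T$ inner if it meets $\overline B_{\rho-9\lambda}$, and outer if it is not contained in $B_{\rho-11\lambda}$. A simplex may be both. There are at most $C\lambda^{-n}$ inner simplices and they satisfy $\delta_T\ge\lambda/2$. For an outer simplex $B_T\subset U\setminus B_{\rho-17\lambda}$, and hence
\begin{equation}\label{outer}
\sum_{T\text{ outer}}\int_{B_T}H(x,|Du|)\,\dd x\le C\lambda E .
\end{equation}

For $z\in B_1$ let $\Psi_z(x)=x+\delta(x)z$. This is a $2$-bi-Lipschitz map of $U$ onto itself that moves points by at most $\lambda$. If $\sigma$ is a face of $T$ and $F\ge0$ is a Borel function, Fubini's theorem gives
\begin{equation}\label{fub}
\fint_{B_1}\Bigl(\fint_\sigma F\circ\Psi_z\Bigr)\dd z\le C\fint_{B_T}F\,\dd x .
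\end{equation}
Integrals over $\sigma$ are taken with respect to the Hausdorff measure of dimension $\dim\sigma$. We fix Borel representatives of $u$ and $Du$, with $u(x)\in\cN$ for every $x$.

The homogeneous extension of a map $v$ from $\partial\sigma$ to $\sigma$ is constant on rays from the barycentre. It satisfies
\begin{equation}\label{hom}
\fint_\sigma|Dv|^t\le C\fint_{\partial\sigma}|Dv|^t,\qquad t\in\{p,q\},\quad\dim\sigma>q .
\end{equation}
Suppose that a locally Lipschitz map on a subcomplex containing $\cT^{\lfloor q\rfloor}$ is extended in this way to the remaining faces, in the order of increasing dimension. The result is locally Lipschitz outside a polyhedron of codimension at least two, and by \eqref{hom} it belongs to $W^{1,q}_{\loc}(U,\cN)$.

The following lemma replaces both the cutoff argument and the Sobolev--Poincar\'e inequality of the unconstrained theory.

\begin{lemma}\label{SP1}
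Assume \eqref{top}. Then there is an admissible map $v$ such that
\begin{equation}\label{va}
\int_{U\setminus U'}H(x,|Dv|)\,\dd x\le C\lambda E
\end{equation}
and
\begin{equation}\label{vb}
\int_{U'}H(x,|Dv|)\,\dd x\le C(\data,\lambda)\Bigl(\fint_{B_1}H(x,|Du|)^\theta\,\dd x\Bigr)^{1/\theta}.
\end{equation}
Moreover, there is $c_0=c_0(\data)>0$ such that $v=\Pi\circ u_\lambda$ on $\overline{U'}$ whenever $\Lambda\le c_0\lambda^{2n}$.
\end{lemma}

\begin{proof}
First we restrict $u$ to a generic skeleton. Take smooth maps $u_k$ with $\sum_k\|u_k-u\|^p_{W^{1,p}(U)}<\infty$. By \eqref{fub}, for almost every $z$ the maps $u_k\circ\Psi_z$ converge to $u\circ\Psi_z$ at every vertex and in $W^{1,p}(\sigma)$ for every other face $\sigma$. The tangential gradient of the limit is bounded by $2|Du|\circ\Psi_z$. Since $p>m-1$, the convergence is uniform on each face in $\cT^{m-1}$, and the limit is a continuous map $f:\cT^{m-1}\to\cN$.

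For every $m$-face $\sigma$, the map $f|_{\partial\sigma}$ is null-homotopic. If $m=1$, this is the connectedness of $\cN$. If $m\ge2$, we argue as in \cite{SU2}. Extend $u\circ\Psi_z|_\sigma$ to a larger homothetic simplex so that it is constant on the rays from the barycentre outside $\sigma$. The extension is an $\cN$-valued $W^{1,m}$-map of $m$ variables, so that its mollifications are uniformly close to $\cN$ by the Poincar\'e inequality. They converge uniformly to a copy of $f|_{\partial\sigma}$ on the boundary of an intermediate simplex, and composing with $\Pi$ proves the claim.

Let $F_T=|Du|+|u-u_{B_T}|/\delta_T$ and
\[
G_T=G_T(z)=\fint_{B_T}|Du|\,\dd x+\sum_{\sigma\subset T,\ \dim\sigma\le m-1}\Bigl(\fint_\sigma F_T^s\circ\Psi_z\Bigr)^{1/s}.
\]
By Jensen's inequality, \eqref{fub} and the Poincar\'e inequality,
\begin{equation}\label{meanG}
\fint_{B_1}G_T(z)^t\,\dd z\le C\fint_{B_T}|Du|^t\,\dd x,\qquad t\in\{s,p,q\}.
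\end{equation}
Consequently the mean value of $|T|H_{B_T}(G_T)$ is at most $C\int_{B_T}H(x,|Du|)\,\dd x$. Note that the case $t=q$ is needed only if $\inf_{B_T}a>0$, and then $Du\in L^q(B_T)$. By \eqref{outer}, \eqref{meanG} and Chebyshev's inequality, we may fix $z$ as above so that
\begin{equation}\label{z1}
\sum_T|T|G_T^p<\infty,\qquad\sum_{T\text{ outer}}|T|H_{B_T}(G_T)\le C\lambda E,
\end{equation}
and
\begin{equation}\label{z2}
G_T^s\le C\lambda^{-n}\fint_{B_T}|Du|^s\,\dd x\qquad\text{for every inner }T .
\end{equation}

Let $w$ be as in \eqref{w} with $\varrho=\delta$. The Poincar\'e inequality, and Morrey's inequality with the exponent $s>m-1$, imply that
\begin{equation}\label{close}
|Dw|\le CG_T\ \text{ and }\ |w-u_{B_T}|\le C\delta_TG_T\ \text{ on }T,\qquad
|f-u_{B_T}|\le C\delta_TG_T\ \text{ on }T\cap\cT^{m-1}.
\end{equation}
We call $T$ good if $\delta_TG_T\le\varepsilon_0$, and we denote the union of the good simplices by $\cG$. By \eqref{close} we can choose $\varepsilon_0=\varepsilon_0(\data)>0$ so that $\Pi\circ w$ is defined on $\cG$ and $\Pi((1-t)f+tw)$, $0\le t\le1$, is defined on $\cG\cap\cT^{m-1}$. We set $v=\Pi\circ w$ on $\cG$.

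Next we extend $v$ to the other faces. We say that a map is controlled on a face $\sigma$ if it is $C/\diam\sigma$-Lipschitz there, with $C=C(\data)$. No condition is imposed at vertices. The map $\Pi\circ w$ is controlled on all faces in $\cG$. By the homotopy extension property, $f$ is homotopic to a map $f_0:\cT^{m-1}\to\cN$ which equals $\Pi\circ w$ on $\cG\cap\cT^{m-1}$. Let $1\le j\le m-1$, and assume that $f_{j-1}$ is homotopic to $f$, equals $\Pi\circ w$ on $\cG\cap\cT^{m-1}$ and is controlled on the faces in $\cT^{j-1}$. Since $\pi_j(\cN)$ is finite, Lemma \ref{fill} allows us to deform $f_{j-1}$ into a controlled map on every $j$-face not contained in $\cG$, keeping it fixed on $\cT^{j-1}$ and on $\cG\cap\cT^{m-1}$. Extending this homotopy to $\cT^{m-1}$ gives $f_j$. We set $v=f_{m-1}$ on $\cT^{m-1}$.

Since $f_{m-1}$ is homotopic to $f$, it is null-homotopic on the boundary of every $m$-face. By Lemma \ref{fill} it has a controlled extension to each $m$-face not contained in $\cG$. If $\lfloor q\rfloor=m+1$, then $\pi_m(\cN)$ is trivial by \eqref{top}, and the same lemma gives controlled extensions to the $(m+1)$-faces not contained in $\cG$. Now $v$ is defined and controlled on $\cG\cup\cT^{\lfloor q\rfloor}$, and we extend it homogeneously to $U$.

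It remains to estimate the energy. Using \eqref{close} for good simplices, and \eqref{hom} and $G_T>\varepsilon_0/\delta_T$ for the others, we obtain for every $T$ that
\begin{equation}\label{key}
\Bigl(\fint_T|Dv|^q\,\dd x\Bigr)^{1/q}\le C\min\Bigl\{G_T,\frac1{\delta_T}\Bigr\}
\qquad\text{and}\qquad|v-u_{B_T}|\le C\delta_TG_T\ \text{ on }T .
\end{equation}
By \eqref{z1} and the Poincar\'e inequality, $Dv$ and $(v-u)/\delta$ belong to $L^p(U)$. Thus $v$ is admissible. Let $t$ be the left-hand side of the first inequality in \eqref{key}. Since $t\le C/\delta_T$, Lemma \ref{phase} applies and gives
\[
\int_TH(x,|Dv|)\,\dd x\le|T|\sup_{x\in T}H(x,t)\le C|T|H_{B_T}(t)\le C|T|H_{B_T}(G_T).
\]
Summing over the outer simplices and using \eqref{z1} proves \eqref{va}. Summing over the inner simplices and using \eqref{z2} and \eqref{ph2} proves \eqref{vb}. Finally, \eqref{z2} gives $G_T\le C\lambda^{-2n}\Lambda$ for inner $T$. If $\Lambda\le c_0\lambda^{2n}$ with $c_0$ small, then all inner simplices are good, and $v=\Pi\circ w=\Pi\circ u_\lambda$ on $\overline{U'}$.
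\end{proof}

For small energies, the assumption on the target can be exchanged for an assumption on the dimension.

\begin{lemma}\label{SP2}
Assume \eqref{dim}. There is $c_0=c_0(\data)>0$ such that, if $\Lambda\le c_0\lambda^{2n}$, then there is an admissible map $v$ which satisfies \eqref{va} and equals $\Pi\circ u_\lambda$ on $\overline{U'}$.
\end{lemma}

\begin{proof}
First let $p\ge n-1$, and take $\varrho=\delta$ in \eqref{w}. Where $\delta<\lambda$, we have $(\delta g)^p\le C\delta^{p-n+1}\Lambda^p\le C\Lambda^p$ by \eqref{collar}. Where $\delta=\lambda$, we have $\delta g\le C\lambda^{-n}\Lambda$. Hence $v=\Pi\circ w$ is defined on $U$ if $c_0$ is small. By \eqref{w}, Lemma \ref{phase} and Jensen's inequality,
\[
\int_TH(x,|Dv|)\,\dd x\le C\int_{B_T}H(x,|Du|)\,\dd x,
\]
and \eqref{va} follows from \eqref{outer}. Since $|v-u|\le2|w-u|$, the Poincar\'e inequality shows that $v$ is admissible.

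Then let $p<n-1$. By \eqref{dim} we have $m<p<q<m+1$, and there is $b>1$ such that
\begin{equation}\label{b}
b(p-m)>n-1-m\qquad\text{and}\qquad b(q-p)<1+\alpha .
\end{equation}
We take $\varrho=\lambda(\delta/\lambda)^b$ in \eqref{w} and write $\varrho_T=\varrho(x_T)$. The balls $B_{\varrho(y)}(y)$ with $y\in\Psi_z(T)$ are contained in $B_T$ and their radii are comparable to $\varrho_T$. Let $M_T$ be the Hardy--Littlewood maximal function of $|Du|\chi_{B_T}$. If $x,x'\in T$ and $|x-x'|\le\varrho_T$, then $g(\Psi_z(x))\le CM_T(\Psi_z(x'))$. Averaging over $x'$ in an $m$-face $\sigma\subset T$ that contains $x$ gives
\[
\sup_\sigma\dist(w\circ\Psi_z,\cN)^p\le C\varrho_T^{p-m}\int_\sigma M_T^p\circ\Psi_z .
\]
We say that $T$ has generation $k\ge0$ if $2^{-k-1}\lambda<\delta_T\le2^{-k}\lambda$. If $k\ge1$, then $B_T\subset U\setminus B_{\rho-15\delta_T}$. Therefore \eqref{fub}, the maximal theorem, \eqref{collar} and \eqref{b} yield
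\begin{equation}\label{d1}
\begin{split}
\fint_{B_1}\sup_{\cT^m}\dist(w\circ\Psi_z,\cN)^p\,\dd z
&\le C\sum_T\varrho_T^{p-m}\delta_T^{m-n}\int_{B_T}|Du|^p\,\dd x\\
&\le C\lambda^{p-n}\Lambda^p\sum_{k\ge0}2^{-k(b(p-m)-(n-1-m))}\le C\lambda^{-n}\Lambda^p .
\end{split}
\end{equation}
Let $\xi_T\in\cN$ be a point nearest to $u_{B_T}$, let $M_T'$ be the maximal function of $|u-\xi_T|\chi_{B_T}/\delta_T$, and set
\[
I_T=|T|\bigl(1+\delta_T^\alpha\varrho_T^{p-q}\bigr)\sum_{\sigma\subset T}\fint_\sigma H_{B_T}(M_T\circ\Psi_z),
\qquad
I_T'=|T|\sum_{\sigma\subset T}\fint_\sigma(M_T'\circ\Psi_z)^p ,
\]
where the sums run over all faces of $T$, including $T$. In the same way, using also \eqref{outer}, \eqref{pq} and the Poincar\'e inequality, we obtain
\begin{equation}\label{d2}
\fint_{B_1}\sum_{T\text{ outer}}I_T\,\dd z\le C\lambda E\sum_{k\ge0}2^{-k}\bigl(1+2^{k(b(q-p)-\alpha)}\bigr)\le C\lambda E,
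\qquad
\fint_{B_1}\sum_TI_T'\,\dd z<\infty .
\end{equation}
Fix $z$ for which the integrands in \eqref{d1} and \eqref{d2} are at most four times their mean values.

On inner simplices we have $\dist(w\circ\Psi_z,\cN)\le C\lambda^{-n}\Lambda$ by \eqref{w}. Thus, if $c_0$ is small, $\tilde v=\Pi\circ w\circ\Psi_z$ is defined on $\cT^m$ and on the inner simplices. We extend it homogeneously to $U$ and set $v=\tilde v\circ\Psi_z^{-1}$. Then $v=\Pi\circ u_\lambda$ on $\overline{U'}$. On the faces of $T$ where $\tilde v$ was first defined, its gradient is at most $C\min\{M_T\circ\Psi_z,1/\varrho_T\}$, and $|\tilde v-\xi_T|\le C\delta_TM_T'\circ\Psi_z$. By \eqref{hom} and \eqref{ph1} we conclude that
\[
\int_{\Psi_z(T)}H(x,|Dv|)\,\dd x\le CI_T
\qquad\text{and}\qquad
\int_{\Psi_z(T)}\frac{|v-u|^p}{\delta^p}\,\dd x\le CI_T'+C\int_{B_T}|Du|^p\,\dd x .
\]
The sets $\Psi_z(T)$ with $T$ outer cover $U\setminus U'$. Hence \eqref{va} holds and $v$ is admissible.
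\end{proof}

\section{Higher integrability and partial regularity results}

We start with quasiminimizers. The constants in the following estimate do not depend on the energy of the map.

\begin{theorem}\label{HI}
Assume \eqref{top} and let $u$ be a $K$-quasiminimizer. There are $\varepsilon=\varepsilon(\data,K)>0$ and $C=C(\data,K)$ such that
\[
\Bigl(\fint_{B_{r/2}}H(x,|Du|)^{1+\varepsilon}\,\dd x\Bigr)^{\frac1{1+\varepsilon}}\le C\fint_{B_r}H(x,|Du|)\,\dd x
\]
for every $B_r\Subset\Omega$ with $r\le1$.
\end{theorem}

\begin{proof}
Rescale $B_r$ to $B_1$ by \eqref{scale} and compare $u$ with the map in Lemma \ref{SP1}. Scaling back, we obtain
\[
\fint_{B_{r/2}}H(x,|Du|)\,\dd x\le CK\lambda\fint_{B_r}H(x,|Du|)\,\dd x+C(\data,\lambda)K\Bigl(\fint_{B_r}H(x,|Du|)^\theta\,\dd x\Bigr)^{1/\theta}.
\]
Choose $\lambda$ so that $CK\lambda\le\vartheta$ and apply Lemma \ref{Gehring}.
\end{proof}

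We turn to minimizers. For a ball $B=B_r(x)\Subset\Omega$ with $r\le1$, let
\[
e(x,r)=\fint_BH(y,|Du|)\,\dd y,\qquad
\mathcal E(x,r)=\fint_B|V_p(Du)-(V_p(Du))_B|^2\,\dd y,
\]
and define $\Lambda(x,r)$ by $H_B(\Lambda(x,r)/r)=e(x,r)$. Smallness of $\Lambda(x,r)$ is the intrinsic smallness condition of \cite{DM}. Note that $\Lambda(x,r)^p\le r^pe(x,r)$.

\begin{lemma}\label{decay}
Assume \eqref{top} or \eqref{dim}, let $u$ be a minimizer, and let $\kappa=\min\{\frac1{4n},\frac{q-p}2\}$. There are $\varepsilon_1\in(0,1)$ and $C_1\ge1$, depending only on the data, such that, if $\Lambda=\Lambda(x,r)\le\varepsilon_1$ and $0<\tau\le\frac18$, then
\begin{align}
e(x,\tau r)&\le C_1\bigl(1+\tau^{-n}\Lambda^\kappa\bigr)e(x,r),\label{dec1}\\
\mathcal E(x,\tau r)&\le C_1\bigl(\tau^{2\gamma}+\tau^{-n}\Lambda^\kappa\bigr)e(x,r).\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
The rescaling \eqref{scale} preserves $\Lambda$ and multiplies $e$ and $\mathcal E$ by $r^p$. We may therefore assume that the ball is $B_1$ and that $\Lambda>0$, and use the notation of Section \ref{sec:SP}. Let $\lambda=\Lambda^{1/(4n)}$. If $\varepsilon_1$ is small, then $\lambda\le\frac1{100}$ and $\Lambda\le c_0\lambda^{2n}$. Let $v$ be given by Lemma \ref{SP1} or Lemma \ref{SP2}.

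Let $a_0=\inf_{B_1}a$, $\varphi=H_{B_1}$ and $R=\rho-11\lambda>\frac14$. Let $h$ be the unconstrained minimizer in $B_R$ from Theorem \ref{frozen}, extended by $u$ to $B_1$, and let $h_\lambda(x)=h_{B_\lambda(x)}$. Since $\int_{B_1}\varphi(|Dh|)\,\dd x\le E$, Jensen's inequality gives $\fint_{B_1}|Dh|\,\dd x\le\Lambda$. Hence
\[
|Dh_\lambda|\le C\lambda^{-n}\Lambda\le C\Lambda^{1/2}\qquad\text{in }U' .
\]
On $\partial U'$ we have $h_\lambda=u_\lambda$, and $\dist(u_\lambda,\cN)\le C\Lambda^{1/2}$ by \eqref{w}. It follows that $\dist(h_\lambda,\cN)\le C\Lambda^{1/2}$ in $U'$. For small $\varepsilon_1$, the map which equals $\Pi\circ h_\lambda$ in $U'$ and $v$ in $U\setminus U'$ is therefore admissible. By \eqref{ph1} and the bound for $D\Pi$,
\[
H(x,|D(\Pi\circ h_\lambda)|)\le(1+C\Lambda^\kappa)\varphi(|Dh_\lambda|)\qquad\text{in }U' .
\]
Moreover, $\int_{U'}\varphi(|Dh_\lambda|)\,\dd x\le\int_U\varphi(|Dh|)\,\dd x$ by Jensen's inequality. The minimality of $u$ and \eqref{va} now give
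\[
\int_UH(x,|Du|)\,\dd x\le\int_U\varphi(|Dh|)\,\dd x+C\Lambda^\kappa E .
\]
Since $\varphi(|Dh|)\le H(x,|Du|)$ in $U\setminus B_R$, the first inequality in Theorem \ref{frozen} implies
\begin{equation}\label{comp}
\int_{B_R}\Bigl(|V(Du)-V(Dh)|^2+(a-a_0)|Du|^q\Bigr)\dd x\le C\Lambda^\kappa E .
\end{equation}
Choose $\xi$ with $V(\xi)=(V(Dh))_{B_\tau}$. We have
\begin{align*}
H(x,|Du|)&\le(a-a_0)|Du|^q+C|V(Du)-V(Dh)|^2+C\varphi(|Dh|),\\
|V_p(Du)-V_p(\xi)|^2&\le C|V(Du)-V(Dh)|^2+C|V(Dh)-V(\xi)|^2 .
\end{align*}
Averaging over $B_\tau$ and using \eqref{comp} and Theorem \ref{frozen}, we arrive at \eqref{dec1} and \eqref{dec2}.
\end{proof}

Partial regularity follows by iteration.

\begin{theorem}\label{PR}
Assume \eqref{top} or \eqref{dim} and let $u$ be a minimizer. There are $\beta=\beta(n,L,p,q)>0$ and a relatively closed set $\Sigma\subset\Omega$ such that $u\in C^{1,\beta}_{\loc}(\Omega\setminus\Sigma,\cN)$. The set $\Sigma$ is empty if $p\ge n$, and $\mathcal H^{n-p}(\Sigma)=0$ if $p<n$. Under \eqref{top}, the same statements about $\Sigma$ hold with $p(1+\varepsilon)$ in place of $p$, where $\varepsilon=\varepsilon(\data)>0$.
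\end{theorem}

\begin{proof}
Let $\nu=\kappa/(4n)$ and $\eta=\gamma\nu<\frac12$. Choose $\tau_0\le\frac18$ with $2C_1\le\tau_0^{-\eta}$, and then $\varepsilon_2\le\varepsilon_1$ with $\tau_0^{-n}\varepsilon_2^\kappa\le1$. Suppose that $\Lambda(x,r)<\varepsilon_2$. By \eqref{dec1} we have $e(x,\tau_0r)\le\tau_0^{-\eta}e(x,r)$. Since $H_{B_r(x)}\le H_{B_{\tau_0r}(x)}$, and $AH_{B_r(x)}(t)\le H_{B_r(x)}(At)$ for $A\ge1$, this implies $\Lambda(x,\tau_0r)\le\tau_0^{1-\eta}\Lambda(x,r)$. By induction,
\[
e(x,\tau_0^kr)\le\tau_0^{-k\eta}e(x,r)\qquad\text{and}\qquad\Lambda(x,\tau_0^kr)\le\tau_0^{k/2}\varepsilon_2,\qquad k\ge0 .
\]
We apply \eqref{dec2} at the radius $\tau_0^kr$ with $\tau=\tau_0^{k\nu}/8$. Since $\kappa/2-n\nu=n\nu\ge2\eta$, we obtain
\[
\mathcal E\bigl(x,\tau_0^{k(1+\nu)}r/8\bigr)\le C\tau_0^{k\eta}e(x,r).
\]
These radii form a geometric sequence, and hence $\mathcal E(x,t)\le C(t/r)^{\eta/(1+\nu)}e(x,r)$ for all $t\le r/8$. For fixed $r$, the function $\Lambda(\cdot,r)$ is continuous, so that this estimate holds for all centres near $x$. By Campanato's theorem, $V_p(Du)$, and with it $Du$, is H\"older continuous near $x$.

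Let $\Sigma$ be the set of points $x$ such that $\Lambda(x,r)\ge\varepsilon_2$ for all $r\le1$ with $B_r(x)\Subset\Omega$. It is relatively closed, and $\liminf_{r\to0}r^pe(x,r)>0$ on $\Sigma$. The claims on its size follow from the standard density theorem for locally integrable functions, applied to $H(\cdot,|Du|)$ or, by Theorem \ref{HI} and H\"older's inequality, to $H(\cdot,|Du|)^{1+\varepsilon}$.
\end{proof}

\section{Counterexamples and the characterization of the targets}\label{sec:nec}

Each part of \eqref{top} excludes one mechanism. In both of them a defect of small energy is enclosed in a thin tube, and the $q$-phase prevents it from leaving the tube.

\begin{theorem}\label{CE}
Assume that, for some integer $j\ge1$, one of the following conditions holds.
\begin{itemize}
\item[(a)] The group $\pi_j(\cN)$ is nontrivial, $p<j+1\le q$ and $n\ge j+2$.
\item[(b)] The first infinite homotopy group of $\cN$ is $\pi_j(\cN)$, $j+1\le p$ and $(n-1)(q-p)>p(\alpha+q/j)$.
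\end{itemize}
Let $\Omega=(0,1)^n$ and $0<\eta<1$. Then there are an $\alpha$-H\"older continuous coefficient $a\ge0$, a minimizer $u:\Omega\to\cN$ and a relatively closed set $S\subset\Omega$ with $|S|>1-\eta$, such that the following holds. In every open set $O\subset\Omega$ that meets $S$, the map $u$ has no continuous representative and $Du\notin L^{\bar p}(O)$ for all $\bar p>p$. In case {\rm(a)} we may take $a\in C^\infty(\R^n)$.
\end{theorem}

\begin{proof}
Let $k=j+1$ in case (a) and $k=n-1$ in case (b), and write $x=(y,t)\in\R^k\times\R^{n-k}$. Choose pairwise disjoint closed balls $D_i\subset(0,1)^k$, $i\ge1$, with dense union and total measure less than $\eta$. Let
\[
S=\Bigl((0,1)^k\setminus\bigcup_i\operatorname{int}D_i\Bigr)\times(0,1)^{n-k}.
\]
Every open set $O$ that meets $S$ contains $D_i\times J$ for a fixed open cube $J$ and infinitely many $i$. Indeed, the radii of $D_i$ tend to zero, and an open ball in $(0,1)^k$ that meets only finitely many $D_i$ lies in one of them, by density and connectedness.

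In each case we construct a coefficient $a=a(y)$ and a map $f\in W^{1,p}_{\loc}(\R^k,\cN)$ such that $u_0(y,t)=f(y)$ has finite energy in $\Omega$. By the direct method, \eqref{J} has a minimizer $u$ among the $\cN$-valued maps in $u_0+W^{1,p}_0(\Omega,\R^L)$. We extend it by $u_0$ outside $\Omega$. In the rest of the proof constants may depend on anything except $i$ and $M$.

\medskip
\emph{Case} (a). Let $g:\mathbb S^j\to\cN$ be smooth and not null-homotopic. Let $e_k$ be the last unit vector of $\R^k$, take $\chi\in C_0^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$, and set
\[
X(y)=(1-\chi(y))e_k+\chi(y)(y_1,\dots,y_{k-1},y_k^2-1),\qquad f_*=g(X/|X|).
\]
The only zeros of $X$ are $\pm e_k$, and they are nondegenerate. Since $p<k$, we have $f_*\in W^{1,p}_{\loc}(\R^k,\cN)$. The map $f_*$ equals $g(e_k)$ outside $B_3$, and it is not null-homotopic on any sphere centred at $e_k$ in the annulus $A=\{\frac12<|y-e_k|<1\}$. Take $0\le\psi\in C_0^\infty(B_3\setminus\{\pm e_k\})$ with $\psi=1$ on $A$.

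Choose $r_i\le2^{-i^2}$ so small that $r_i^{k-p}\le2^{-i}$ and that $D_i$ contains $N_i=\lceil2^{-i}r_i^{p-k}\rceil$ disjoint balls $B_{3r_i}(y_{il})$. On these balls let
\[
f(y)=f_*\Bigl(\frac{y-y_{il}}{r_i}\Bigr),\qquad a(y)=e^{-1/r_i}\psi\Bigl(\frac{y-y_{il}}{r_i}\Bigr),
\]
and let $f=g(e_k)$ and $a=0$ elsewhere. Then $a$ is smooth with bounded derivatives, and the energy of $u_0$ is at most
\[
C\sum_iN_i\bigl(r_i^{k-p}+e^{-1/r_i}r_i^{k-q}\bigr)\le C\sum_i2^{-i}<\infty .
\]

Let $A_{il}=y_{il}+r_iA$. The coefficient is a positive constant on $A_{il}$, and therefore $u$ is of class $W^{1,q}$ in $A_{il}\times(-1,1)\times(0,1)^{n-k-1}$. For almost every sphere $\Gamma\subset A_{il}$ concentric with $A_{il}$, and almost every $(t_2,\dots,t_{n-k})$, the restriction of $u$ to the cylinder $\Gamma\times(-1,1)$ is of class $W^{1,q}$. The cylinder has dimension $j+1\le q$. By \cite[Section 4]{SU2}, this restriction is a limit of smooth $\cN$-valued maps in $W^{1,q}_{\loc}$. A subsequence converges in $W^{1,q}$, and hence uniformly, on $\Gamma\times\{t_1\}$ for almost every $t_1$. Thus almost all slices are homotopic to each other, and for $t_1<0$ they equal $f|_\Gamma$.

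We conclude that $u(\cdot,t)|_\Gamma$ is not null-homotopic for almost all $\Gamma$ and $t\in(0,1)^{n-k}$. Its oscillation is then bounded from below by a positive constant depending only on $\cN$. This excludes continuity near any point of $S$. Since $\bar p>p\ge q-1\ge j$, Morrey's inequality on the spheres $\Gamma$ also gives
\[
\int_{D_i\times J}|Du|^{\bar p}\,\dd x\ge cN_ir_i^{k-\bar p}\ge c\,2^{-i}r_i^{p-\bar p}\to\infty .
\]

\medskip
\emph{Case} (b). The assumption on $n$ means that
\begin{equation}\label{gain}
\frac kp-\frac{k+\alpha}q>\frac1j ,
\end{equation}
and it implies $k>p\ge j+1$. Let $\widetilde\cN$ be the Riemannian universal cover of $\cN$ and fix $o\in\widetilde\cN$. We claim that there are a bounded closed $j$-form $\omega$ on $\widetilde\cN$ and $CM$-Lipschitz maps $g_M:\R^j\to\widetilde\cN$, $M=1,2,\dots$, which are locally constant outside $I=[-1,1]^j$ and satisfy
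\[
\int_{\R^j}g_M^*\omega=M^j .
\]
If $j\ge2$, then $\widetilde\cN$ is compact and simply connected. By Serre's theorems \cite{S}, its homotopy groups are finitely generated and the Hurewicz map $\pi_j(\widetilde\cN)\otimes\mathbb Q\to H_j(\widetilde\cN;\mathbb Q)$ is an isomorphism of nonzero spaces. De Rham's theorem gives a smooth $\omega$ and a map $g_1$ which equals $o$ outside $I$. We let $g_M$ consist of $M^j$ rescaled copies of $g_1$. If $j=1$, then $\widetilde\cN$ is complete and noncompact. We let $g_M$ run on $I$ along a minimizing geodesic of length $M$ which ends at $o$, and take $\omega=\dd\phi$ with $\phi=-\dist(o,\cdot)$. In this case the pullback of $\omega$ by a map $v$ is understood as $\dd(\phi\circ v)$.

Write $y=(y',y'')\in\R^{j-1}\times\R^{k-j+1}$, and let $P(y)=(y',|y''|-3)$ and $f_M=g_M\circ P$. Take $\chi\in C_0^\infty((-2,2)^j)$ with $\chi=1$ near $I$. Let $\zeta$ be the product of $\chi\circ P$ and the pullback of the normalized volume form of $\mathbb S^{k-j}$ by $y''/|y''|$. With $R=5+2j$, this is a smooth $(k-j)$-form with compact support in $B_R$, and $f_M=o$ outside $B_R$. For a suitable orientation,
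\[
\int_{\R^k}f_M^*\omega\wedge\zeta=M^j .
\]
The support $Z$ of $\dd\zeta$ is disjoint from $P^{-1}(I)$, outside which $Df_M=0$. Take $0\le\psi\in C_0^\infty(B_R)$ with $\psi=1$ on $Z$ and $\psi=0$ on $P^{-1}(I)$.

Let $y_i$ be the centre of $D_i$. Choose $r_i\le2^{-i^2}$ so small that $B_{Rr_i}(y_i)\subset D_i$ and $2^{-i}r_i^{1-k/p}\ge1$, and let $M_i=\lceil2^{-i}r_i^{1-k/p}\rceil$. On $D_i$ let
\[
\tilde f(y)=f_{M_i}\Bigl(\frac{y-y_i}{r_i}\Bigr),\qquad a(y)=r_i^\alpha\psi\Bigl(\frac{y-y_i}{r_i}\Bigr),
\]
and let $\tilde f=o$ and $a=0$ elsewhere. Let $f$ be the projection of $\tilde f$ to $\cN$. Then $a$ is $\alpha$-H\"older continuous and $a|Df|^q=0$. The energy of $u_0$ is at most $C\sum_iM_i^pr_i^{k-p}<\infty$.

Since $p\ge2$, the restriction of $u$ to the convex domain $\operatorname{int}D_i\times(-1,1)$ has a $W^{1,p}$-lifting $\tilde u$ to $\widetilde\cN$ with $|D\tilde u|=|Du|$, and Sobolev liftings on connected open sets are unique up to deck transformations, see \cite{BC}. We may thus assume that $\tilde u=\tilde f$ for $t<0$. The form $\tilde u^*\omega$ is closed in the sense of distributions. This is clear if $j=1$. If $j\ge2$, embed $\widetilde\cN$ in a Euclidean space, extend $\omega$ to a smooth compactly supported form and mollify $\tilde u$. Since $p\ge j+1$, this gives $\dd(\tilde u^*\omega)=\tilde u^*\dd\omega$, which vanishes because $D\tilde u$ is tangent to $\widetilde\cN$.

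Let $\zeta_i$ be the pullback of $\zeta$ by $(y-y_i)/r_i$ and let $Z_i=y_i+r_iZ$. Then $|\zeta_i|\le Cr_i^{j-k}$ and $|\dd\zeta_i|\le Cr_i^{j-k-1}\chi_{Z_i}$. Consider the flux
\[
\Phi_i(t)=\int_{D_i}\tilde u(\cdot,t)^*\omega\wedge\zeta_i,\qquad-1<t<1,
\]
which equals $M_i^j$ for $t<0$. Testing the closedness of $\tilde u^*\omega$ with products of $\zeta_i$ and functions of $t$, we see that $\Phi_i\in W^{1,1}(-1,1)$ and
\[
|\Phi_i'(t)|\le Cr_i^{j-k-1}\int_{Z_i}|Du(y,t)|^j\,\dd y .
\]
Since $a=r_i^\alpha$ on $Z_i$, we have $\int_{Z_i\times(0,1)}|Du|^q\,\dd x\le Cr_i^{-\alpha}$. For $l\in\{j-1,j\}$, H\"older's inequality, \eqref{gain} and $r_i\le2^{-i^2}$ give
\begin{equation}\label{leak}
M_i^{-j}r_i^{j-k-1}\int_{Z_i\times(0,1)}|Du|^l\,\dd x\le CM_i^{-j}r_i^{j-1-j(k+\alpha)/q}
\le C2^{ij}r_i^{\,j\left(\frac kp-\frac{k+\alpha}q-\frac1j\right)}\to0 .
\end{equation}
With $l=j$ this shows that $\Phi_i\ge M_i^j/2$ almost everywhere in $(0,1)$ for large $i$. On the other hand, $|\Phi_i(t)|\le Cr_i^j\fint_{B_{Rr_i}(y_i)}|Du(y,t)|^j\,\dd y$. Hence
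\[
\int_{D_i\times J}|Du|^{\bar p}\,\dd x\ge cr_i^k(M_i/r_i)^{\bar p}\ge c\,2^{-i\bar p}r_i^{k(1-\bar p/p)}\to\infty .
\]

Finally, suppose that $u$ is continuous near a point of $S$. Choose a neighbourhood $O$ of this point which $u$ maps into a small geodesic ball. If $D_i\times J\subset O$, then $\tilde u$ maps $\operatorname{int}D_i\times J$ into one lift of this ball. There $\omega=\dd\omega'$ with $|\omega'|\le C$, and therefore $\Phi_i(t)=\pm\int_{D_i}\tilde u(\cdot,t)^*\omega'\wedge\dd\zeta_i$ for almost every $t\in J$. By \eqref{leak} with $l=j-1$, we obtain $M_i^{-j}\int_J|\Phi_i|\,\dd t\to0$ along these indices. This contradicts $\Phi_i\ge M_i^j/2$.
\end{proof}

We can now combine the two directions into our main result.

\begin{theorem}\label{main}
Let $0<\alpha\le1$ and $1<p<q\le p+\alpha$, and let $\cN$ be a compact connected smooth submanifold of $\R^L$ without boundary. The following statements are equivalent.
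\begin{itemize}
\item[(i)] The group $\pi_j(\cN)$ is finite for $1\le j\le p-1$ and trivial for $p-1<j\le q-1$.
\item[(ii)] For all $n\ge2$, all open sets $\Omega\subset\R^n$ and all $\alpha$-H\"older continuous $a\ge0$, every quasiminimizer $u:\Omega\to\cN$ of \eqref{J} satisfies $H(\cdot,|Du|)\in L^{1+\varepsilon}_{\loc}(\Omega)$ for some $\varepsilon>0$.
\item[(iii)] For all such $n$, $\Omega$ and $a$, every minimizer is of class $C^{1,\beta}_{\loc}$, for some $\beta>0$, in an open subset of full measure.
\item[(iv)] For all such $n$, $\Omega$ and $a$, every minimizer is continuous in an open subset of full measure.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{HI} and \ref{PR}, (i) implies (ii), (iii) and (iv). If (i) fails, then condition (a) or (b) of Theorem \ref{CE} holds for all large $n$, and the minimizer constructed there violates (ii), (iii) and (iv).
\end{proof}

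In dimensions two and three only the fundamental group can matter.

\begin{corollary}\label{three}
If $n=2$, then every minimizer is of class $C^{1,\beta}_{\loc}$ in an open subset of full measure, for every target. If $n=3$, the same conclusion holds for all coefficients and all minimizers if and only if $\cN$ is simply connected or $2\notin(p,q]$.
\end{corollary}

\begin{proof}
If $n=2$, or $n=3$ and $p\ge2$, then \eqref{dim} holds and Theorem \ref{PR} applies. Let $n=3$ and $p<2$, so that $q<3$. If $q<2$ or $\cN$ is simply connected, then \eqref{top} holds. Otherwise Theorem \ref{CE}(a) applies with $j=1$.
\end{proof}

\begin{remark}\label{order}
Assume that $p$ is not an integer, that $\lfloor q\rfloor=m$, and that the first infinite homotopy group of $\cN$ is $\pi_j(\cN)$ with $j\le p-1$. For $n>p+1$, Theorems \ref{PR} and \ref{CE} show that partial regularity
\[
\text{holds if}\quad q-p<\frac{(1+\alpha)(p-m)}{n-1-m}
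\qquad\text{and may fail if}\quad q-p>\frac{p(\alpha+q/j)}{n-1}.
\]
Thus the admissible gap is of exact order $1/n$, although the maps are bounded. We do not know its precise value.
\end{remark}

\end{document}
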